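\documentclass[a4paper,11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\beer}{b}
\DeclareMathOperator{\conv}{c}
\DeclareMathOperator{\smc}{smc}
\DeclareMathOperator{\Seg}{Seg}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fG}{\mathfrak{G}}
\let\leq\leqslant
\let\geq\geqslant

\title{A short proof of the linear bound on the Beer index of convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a planar set $S$ of finite positive area, the Beer index $\beer(S)$ is the probability that the segment between two random points of $S$ stays in $S$, and the convexity ratio $\conv(S)$ is the supremum of the fractions of $S$ occupied by its convex subsets.
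Balko, Jel\'inek, Valtr, and Walczak proved that $\beer(S)\leq 180\conv(S)$ whenever $\beer(S)$ is defined and the polygonally connected components of $S$ are simply connected.

We give a short self-contained proof of their theorem, in the same generality and with the constant $125$.
It requires no decomposition of $S$ into visibility regions.
\end{abstract}

\maketitle

\section{Introduction}

We write $\lambda_k$ for the Lebesgue measure in $\bbR^k$.
Given $S\subseteq\bbR^2$, let $\smc(S)$ be the supremum of $\lambda_2(K)$ over convex sets $K\subseteq S$, and let $\Seg(S)\subseteq\bbR^4$ consist of the pairs $(A,B)$ for which the closed segment $\overline{AB}$ lies in~$S$.
If $S$ and $\Seg(S)$ are measurable and $0<\lambda_2(S)<\infty$, then the \emph{Beer index} and the \emph{convexity ratio} of $S$ are
\[
\beer(S):=\frac{\lambda_4(\Seg(S))}{\lambda_2(S)^2}
\qquad\text{and}\qquad
\conv(S):=\frac{\smc(S)}{\lambda_2(S)},
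\]
respectively.
For all other sets, $\beer(S)$ is undefined.

\subsection{Previous results}

The parameter $\beer(S)$ goes back to Beer \cite{Beer}.
Cabello, Cibulka, Kyn\v{c}l, Saumell, and Valtr \cite{CCKSV} proved $\beer(P)\leq 18\conv(P)$ for polygons $P$ that are weakly visible from a diagonal.
For arbitrary simple polygons they obtained a bound with an additional factor of order $1+\log(1/\conv(P))$, and they conjectured that this factor is unnecessary.

Balko, Jel\'inek, Valtr, and Walczak \cite[Theorem 1.3]{BJVW} confirmed the conjecture by showing that $\beer(S)\leq 180\conv(S)$ for every p-componentwise simply connected set $S$ (see below) with $\beer(S)$ defined.
Their proof has three substantial parts.
The first is a measure-theoretic reduction to open sets.
The second is a structure theorem for the partition of an open set by link distance from a diagonal, an analogue of Suri's window partition of a polygon \cite{Suri}.
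The third covers the visible pairs using three kinds of trapezoids, according to the way a segment passes through the partition.

We know of no other proof.
Recently, Nakano \cite{Nakano} observed that the theorem settles a conjecture of Sibley, and Das et al.\ \cite{Das} showed that, with no topological assumption, a large Beer index still forces three pairwise visible points spanning a large triangle.

\subsection{Terminology and notation}

The open segment between $A$ and $B$ is denoted by $AB$, and the interior of $S$ by~$S^\circ$.
We write $x(A)$ for the first coordinate of $A$ and put $w(A,B):=|x(A)-x(B)|$.
A \emph{path} is always polygonal; it may intersect itself or consist of one point.
The \emph{p-components} of $S$ are the classes of points that can be joined by paths in~$S$.
If each of them is simply connected, then $S$ is \emph{p-componentwise simply connected}.

We call $S$ \emph{hole-free} if every closed path in $S$ has winding number zero around every point outside~$S$.
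A p-componentwise simply connected set is hole-free, because a closed path in it lies in one p-component and can be contracted there.

\subsection{Results}

We prove the theorem of Balko et al.\ in the following form.

\begin{theorem}\label{thm:main}
If $S\subseteq\bbR^2$ is hole-free and $\beer(S)$ is defined, then $\beer(S)\leq 125\conv(S)$.
In particular, this holds for every p-componentwise simply connected set with $\beer(S)$ defined, and so for every simple polygon.
\end{theorem}

The proof uses only basic facts about the Lebesgue measure and winding numbers.
The link-distance partition and its structure theorem are replaced by the choice of one segment at each point, and the reduction to open sets becomes a short perturbation argument.

Several ingredients come from earlier work.
Bounding the region between two segments by means of the convex sets it contains is the idea of Cabello et al.\ \cite[Section 3]{CCKSV}; it underlies Lemmas \ref{lem:good} and~\ref{lem:bad}.
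From \cite{BJVW} we take the plan of rooting the set and charging each visible pair to one point.
The fact that almost all segments lie in the interior is also proved there, by enclosing points in polygons, although in a different way.
Our proof of it adapts the regularity proof of Steinhaus's theorem on difference sets \cite{Stromberg}.
Finally, our use of vertical chords is modelled on the familiar tree structure of the trapezoidal decomposition of a simple polygon.

Theorem \ref{thm:main} is proved in Section~\ref{sec:proof}, and Section~\ref{sec:remarks} contains a few remarks.

\section{Bounding the measure of visible pairs}\label{sec:proof}

We begin with an outline.
The following lemma, proved in Section~\ref{ssec:reduction}, allows us to work with bounded open sets.
Note that $\Seg(S)$ is open whenever $S$ is open, by the compactness of segments.

\begin{lemma}\label{lem:reduction}
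If $S\subseteq\bbR^2$ is hole-free and $\Seg(S)$ is measurable, then there are bounded open hole-free sets $S_n\subseteq S$ with $\lambda_4(\Seg(S_n))\to\lambda_4(\Seg(S))$.
\end{lemma}

For an open set $S$, we fix a root and consider only the segments that lead towards it, in a sense defined by vertical chords.
This costs a factor of $8$ (Lemma~\ref{lem:halves}).
Such segments from a given point $A$ end, at horizontal distance $s$ from $A$, in an interval of length at most $2\smc(S)/s$.
Integrating over $s$ would give the theorem, were it not for the logarithmic divergence at $s=0$.

To remove the divergence, we select at each point a nearly widest segment leading towards the root, called its guide.
A segment from $A$ is good if its width is comparable to that of the guide of $A$, or if it ends close to the line of this guide.
The good segments from $A$ end in a set of area $O(\smc(S))$ (Lemma~\ref{lem:good}).
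The key point is that the guides of two well-separated starting points on a common segment are forced to run close to each other, and hence close to the segment (Lemma~\ref{lem:bad}).
This implies that a constant fraction of the segments are good.

\subsection{Proof of Theorem \ref{thm:main} for bounded open sets}\label{ssec:open}

Throughout this subsection, $S$ is a non-empty bounded open hole-free set and $M:=\smc(S)$.
We choose one point in each p-component of $S$ and call it the \emph{root} of that component.

For $C\in S$, the \emph{chord} $V(C)$ is the maximal vertical segment in $S$ containing~$C$.
It is an open segment whose endpoints are outside $S$, so it is relatively closed in~$S$.
Two chords are either equal or disjoint.
The next lemma is the only place in this subsection where we use that $S$ is hole-free.

\begin{lemma}\label{lem:separation}
If $\overline{AB}\subseteq S$ is not vertical and $C\in AB$, then every path in $S$ between $A$ and $B$ meets $V(C)$.
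\end{lemma}

\begin{proof}
A path avoiding $V(C)$ would form, together with $\overline{AB}$, a closed path in $S$ that meets the closure of $V(C)$ exactly once, crossing it at~$C$.
Its winding numbers around the two endpoints of $V(C)$ would then differ by one.
However, both are zero, since these endpoints are outside~$S$.
\end{proof}

We call a pair $(A,B)\in\Seg(S)$ with $x(A)\neq x(B)$ \emph{descending} if every path in $S$ from the root to $A$ meets $V(B)$.

\begin{lemma}\label{lem:descending}
Let $(A,B)$ be a descending pair.
\begin{enumerate}
\item If $A,A',B',B$ lie on $\overline{AB}$ in this order and $A'\neq B'$, then $(A',B')$ is descending. Here $A'=A$ and $B'=B$ are allowed.
\item If $(A,B')$ is descending, then $B$ and $B'$ are on the same side of the vertical line through~$A$.
\item If $(A',B')$ is descending, $\overline{AA'}\subseteq S$, and $B$ and $B'$ lie on a common vertical line that misses $\overline{AA'}$, then $\overline{BB'}\subseteq S$.
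\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (1) fails, so some path from the root to $A'$ avoids $V(B')$.
Appending $\overline{A'A}$, we get a path $\Gamma$ from the root to $A$ that avoids $V(B')$.
As $\Gamma$ meets $V(B)$, the two chords are distinct and $B'\in AB$.
Going from $B$ along $V(B)$ to $\Gamma$, and then along $\Gamma$ to $A$, we avoid $V(B')$.
This contradicts Lemma~\ref{lem:separation}.

We prove (2) and (3) together, with $A':=A$ in the case of~(2).
If either statement fails, then $V(B)$ and $V(B')$ are disjoint, the path $BAA'$ avoids $V(B')$, and the path $B'A'A$ avoids $V(B)$.
Take a path from the root to $A$ and stop at its first point in the relatively closed set $V(B)\cup V(B')$.
By symmetry, we may assume that this point is in $V(B)$.
Continue along $V(B)$ to $B$, and then along $BAA'$.
We reach $A'$ without meeting $V(B')$, although $(A',B')$ is descending.
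\end{proof}

To have an open set of pairs, we define
\[
\fD:=\{(A,B)\colon B\in AC\text{ for some descending pair }(A,C)\}.
\]
By Lemma \ref{lem:descending}(1), all pairs in $\fD$ are descending, and if $(A,B)\in\fD$, then $(A',B)\in\fD$ for every $A'\in AB$.

\begin{lemma}\label{lem:halves}
The set $\fD$ is open, and $\lambda_4(\Seg(S))\leq 8\lambda_4(\fD)$.
\end{lemma}

\begin{proof}
Let $(A,C)$ be descending and let $B\in AC$.
If $(A',B')$ is close enough to $(A,B)$, then the line through $A'$ and $B'$ meets $V(C)$ at a point $C'$ close to $C$, and we have $B'\in A'C'$, $\overline{A'C'}\subseteq S$, and $\overline{A'A}\subseteq S\setminus V(C)$.
The last inclusion shows that every path from the root to $A'$ meets $V(C)=V(C')$.
Hence $(A',B')\in\fD$, and $\fD$ is open.

Now let $\overline{AB}\subseteq S$ be a non-vertical segment with midpoint~$C$.
At least one of $(A,C)$ and $(B,C)$ is descending, as otherwise we could go from $A$ to $B$ via the root without meeting $V(C)$, contrary to Lemma~\ref{lem:separation}.
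So, for every $t\in(0,\frac12)$, one of the pairs
\[
\bigl(A,\,A+t(B-A)\bigr),\qquad\bigl(B,\,B+t(A-B)\bigr)
\]
belongs to~$\fD$.
Each of them is the image of $(A,B)$ under a linear map of $\bbR^4$ with determinant of absolute value~$t^2$.
The pairs with $x(A)=x(B)$ form a null set, so $\lambda_4(\Seg(S))\leq 2t^{-2}\lambda_4(\fD)$.
Let $t$ tend to~$\frac12$.
\end{proof}

Fix an enumeration of $\bbQ^2$.
For every $A$, the set $\fD(A):=\{B\colon(A,B)\in\fD\}$ is bounded and open.
If it is non-empty, let $A^*$ be the first rational point of $\fD(A)$ such that
\[
w(A,B)\leq 2w(A,A^*)\qquad\text{for all }B\in\fD(A).
\]
It suffices to test this condition for rational $B$, so the map $A\mapsto A^*$ is Borel.
We call $\overline{AA^*}$ the \emph{guide} of $A$.
Let $r(A):=w(A,A^*)$, and let $h(A,B)$ be the vertical distance from $B$ to the line containing the guide of~$A$.
A pair $(A,B)\in\fD$ is \emph{good} if
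\[
w(A,B)\geq\frac{r(A)}{25}\qquad\text{or}\qquad h(A,B)\leq\frac{25M}{r(A)},
\]
and it is \emph{bad} otherwise.
The good pairs form a Borel set, which we denote by~$\fG$.

\begin{lemma}\label{lem:good}
For every $A\in S$, the points $B$ with $(A,B)\in\fG$ form a set of area at most $10M$.
\end{lemma}

\begin{proof}
We may assume $\fD(A)\neq\emptyset$; put $r:=r(A)$.
By Lemma \ref{lem:descending}(2), the set $\fD(A)$ lies on one side of the vertical line through~$A$.
Consider points $B,B'\in\fD(A)$ with $w(A,B)=w(A,B')=s$.
By Lemma \ref{lem:descending}(1) and~(3), every vertical segment joining $\overline{AB}$ to $\overline{AB'}$ is in~$S$.
Thus the triangle $ABB'$ is in $S$, which gives $|B-B'|\leq 2M/s$.

Hence the vertical section of $\fD(A)$ at horizontal distance $s$ from $A$ has measure at most $2M/s$, and it is empty for $s>2r$.
For $s<r/25$, the points of this section that form good pairs with $A$ lie in an interval of length $50M/r$.
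The area in question is therefore at most
\[
\frac{r}{25}\cdot\frac{50M}{r}+\int_{r/25}^{2r}\frac{2M}{s}\,ds=2M(1+\ln 50)\leq 10M.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:bad}
If $(A_1,B)$ and $(A_2,B)$ are bad and $A_1$ and $A_2$ lie on the same ray from $B$, then
$|A_1-A_2|<\frac15\max\{|A_1-B|,|A_2-B|\}$.
\end{lemma}

\begin{proof}
After a translation, a vertical shear, and possibly a reflection of the coordinates, we have $B=(0,0)$ and $A_i=(a_i,0)$ with $a_i>0$.
This does not affect areas, vertical lines, ratios along a line, or the values of $w$ and~$h$.
Suppose for a contradiction that
\begin{equation}\label{eq:apart}
\max\{a_1,a_2\}\leq 5|a_1-a_2|.
\end{equation}
Put $r_i:=r(A_i)$.
Since the pairs are bad, we have $r_i>25a_i$.
By Lemma \ref{lem:descending}(2), both guides point to the left, so $x(A_i^*)=a_i-r_i<0$.
By symmetry, we may assume $u:=r_1-a_1\leq r_2-a_2$.

Both guides pass over the whole interval $[-u,0]$ of the $x$-axis, and $\overline{A_1A_2}\subseteq S$ lies strictly to the right of this interval.
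By Lemma \ref{lem:descending}(1) and~(3), the region between the two guides over $[-u,0]$ is contained in~$S$.
The guide of $A_i$ lies on a line $y=h_i(1-x/a_i)$, where $|h_i|=h(A_i,B)$.
So the height of the region at $x$ is $|g(x)|$, where
\[
g(x):=h_1\Bigl(1-\frac{x}{a_1}\Bigr)-h_2\Bigl(1-\frac{x}{a_2}\Bigr).
\]
As $g$ is affine, the maximum $m$ of $|g|$ on $[-u,0]$ is attained at an endpoint, and $g$ does not change sign on the half of the interval adjacent to that endpoint.
The part of the region over this half is convex and has area at least $\frac12\cdot m\cdot\frac u2$.
Hence $m\leq 4M/u$.
It follows that $|g(0)|\leq 4M/u$ and that the slope of $g$ is at most $2m/u\leq 8M/u^2$ in absolute value.

We have $g(a_2)=h_1(a_1-a_2)/a_1$, and so, using \eqref{eq:apart},
\[
|h_1|\leq\frac{a_1}{|a_1-a_2|}\Bigl(\frac{4M}{u}+\frac{8Ma_2}{u^2}\Bigr)
\leq\frac{20M}{u}+\frac{40Ma_1}{u^2}
=\frac{20M}{u}\Bigl(1+\frac{2a_1}{u}\Bigr).
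\]
Finally, $u>\frac{24}{25}r_1>24a_1$ gives $|h_1|\leq 20\cdot\frac{25}{24}\cdot\frac{13}{12}\cdot M/r_1\leq 25M/r_1$.
Thus $(A_1,B)$ is good, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for bounded open sets]
Fix a point $B$ and a ray from $B$ that contains a point $A$ with $(A,B)$ bad.
Let $L$ be the supremum of $|A-B|$ over such points~$A$.
By Lemma \ref{lem:bad}, they all satisfy $\frac45L\leq|A-B|\leq L$.
Every point $A$ of the ray with $0<|A-B|<\frac45L$ has $(A,B)\in\fD$, so it forms a good pair with~$B$.
Since
\[
\int_{4L/5}^{L}\rho\,d\rho=\frac{9}{16}\int_0^{4L/5}\rho\,d\rho,
\]
integration in polar coordinates around $B$, and then over $B$, yields $\lambda_4(\fD\setminus\fG)\leq\frac9{16}\lambda_4(\fG)$.
Lemmas \ref{lem:halves} and \ref{lem:good} and Fubini's Theorem now give
\begin{equation}\label{eq:open}
\lambda_4(\Seg(S))\leq 8\lambda_4(\fD)\leq 8\cdot\frac{25}{16}\,\lambda_4(\fG)
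\leq 8\cdot\frac{25}{16}\cdot 10M\lambda_2(S)=125\smc(S)\lambda_2(S).
\end{equation}
Dividing by $\lambda_2(S)^2$, we obtain $\beer(S)\leq 125\conv(S)$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:reduction} and the general case}\label{ssec:reduction}

\begin{proof}[Proof of Lemma \ref{lem:reduction}]
Let $S_n$ be the intersection of $S^\circ$ with the open disc of radius $n$ centered at the origin.
The points around which a given closed path in $S_n$ has non-zero winding number form an open subset of both $S$ and the disc, so they belong to~$S_n$.
Thus $S_n$ is hole-free.
The sets $\Seg(S_n)$ increase to $\Seg(S^\circ)$, and it remains to show that the measurable set $\Seg(S)\setminus\Seg(S^\circ)$ is null.

Suppose that it is not.
By the regularity of $\lambda_4$, it has a compact subset $F$ of positive measure that contains no pair $(A,A)$, and there is an open set $U\supseteq F$ with $\lambda_4(U\setminus F)<\lambda_4(F)/8$.
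Given $\varepsilon>0$ and a pair $(A,B)$, let $v$ be the vector $\varepsilon(B-A)$ rotated by a right angle counterclockwise, and put
\[
A':=A-\varepsilon(B-A),\qquad B':=B+\varepsilon(B-A).
\]
Let $T_1,\dots,T_4$ be the maps sending $(A,B)$ to the four pairs $(A'\pm v,B')$ and $(A',B'\pm v)$.
These are linear maps of $\bbR^4$ that tend to the identity as $\varepsilon\to0$.
Fix $\varepsilon$ so small that $T_i(F)\subseteq U$ and $\det T_i>\frac12$ for all~$i$.
Then each of the four sets $T_i^{-1}(U\setminus F)$ has measure less than $\lambda_4(F)/4$.
Some pair $(A,B)\in F$ is in none of them, and so its four images belong to $F\subseteq\Seg(S)$.

The four corresponding segments contain the four sides of the rhombus with vertices $A'$, $B'$, and $\frac12(A+B\pm v)$.
As $S$ is hole-free, it contains the interior of this rhombus, which in turn contains $\overline{AB}$.
Hence $(A,B)\in\Seg(S^\circ)$, contrary to the choice of~$F$.
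\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take the sets $S_n\subseteq S$ from Lemma~\ref{lem:reduction}.
Inequality \eqref{eq:open}, which is trivial for the empty set, gives
\[
\lambda_4(\Seg(S_n))\leq 125\smc(S_n)\lambda_2(S_n)\leq 125\smc(S)\lambda_2(S).
\]
Let $n$ tend to infinity and divide by $\lambda_2(S)^2$.
\end{proof}

\section{Remarks and open problems}\label{sec:remarks}

The numerical parameters above were chosen for easy arithmetic.
Convex sets show that the constant in Theorem \ref{thm:main} cannot be smaller than $1$, and we do not know its optimal value.

The longer argument of Balko et al.\ yields some information that ours does not.
For a bounded open simply connected set $S$, it assigns to each point a set of area $O(\smc(S))$ so that, in \emph{every} visible pair, one of the points lies in the set assigned to the other.
Our good pairs account only for a constant fraction of the measure of $\Seg(S)$, which is all that the theorem needs.
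We also do not address the results of \cite{BJVW} on higher-order indices of convexity, whose proofs are independent of the planar theorem.

Balko et al.\ conjecture that a linear bound persists if $S$ is only assumed to contain every triangle whose boundary it contains.
A thin annulus has this property but violates Lemma \ref{lem:separation}, so our proof does not extend directly to such sets.

\end{document}
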